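\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Vect}{Vect}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfC}{\mathbf C}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}

\title{Structurally unstable families on the two-sphere:
a proof by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilyashenko, Kudryashov and Schurov found open sets of families of vector
fields on the sphere with numerical invariants (three parameters) and with
functional invariants (six or more parameters). We give a short
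self-contained proof of their three main theorems. It applies to weak, and
therefore to moderate, topological equivalence. Sparkling saddle connections
are neither located nor counted. We follow instead the angle through which a
separatrix turns, and a connectedness argument shows that an equivalence
changes this angle by a bounded amount. The only estimate needed near a saddle
is $\log\Delta(x)/\log x\to\lambda$ for its correspondence map $\Delta$.
\end{abstract}

\section{Introduction: turns instead of connections}

Arnold conjectured that generic finite-parameter families of vector fields on
$S^2$ are structurally stable \cite{AAIS}. Ilyashenko, Kudryashov and Schurov
\cite{IKS} refuted this by unfolding the polycycle ``tears of the heart''.
Their invariant is the relative density of two sequences of sparkling saddle
connections, a phenomenon that goes back to Malta and Palis \cite{MP}.
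Goncharuk, Kudryashov and Solodovnikov \cite{GKS} then replaced the polycycle
by a simpler graph, two separatrix loops joined by a bridge.

Both proofs rest on the asymptotic lemmas of \cite{IKS}. In order to count the
connections, one shows that the equation of a connection with $m$ turns has
exactly one root, and that the roots are monotone in $m$. This takes estimates
for the derivatives of the correspondence map of a saddle, and of the iterated
return map, in both the phase variable and the parameter.

Two observations make this analysis unnecessary.
\begin{itemize}
\item Put three distinguishable attractors inside a loop. The attractor reached
by a winding separatrix determines its total angle modulo a full turn, with an
error of less than half a turn. Hence, along a path in the base, the total
angles in two equivalent families stay at a bounded distance, whether or not
they are monotone.
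\item The two loops need not be synchronized by an equation. An inequality
along an explicit path gives an inequality between the invariants, and the
opposite one follows by symmetry.
\end{itemize}
Applied to a row of loops, the same argument gives the functional invariants.

The other ingredients are borrowed. The closest work is \cite{GKS}: our row of
two loops is its graph ``ears'', and the comparison of the numbers of turns and
the resulting invariant are found there. The double logarithmic scale, and the
passage from numerical to functional invariants, come from \cite{IKS}.
Goncharuk and Kudryashov \cite{GK} compare one loop with several others, and
they suggest nests of limit cycles as a means to handle weak equivalence.

\subsection{Basic definitions and notation}

Let $\Vect(S^2)$ be the space of $C^3$ vector fields on the sphere, and $B$ the
open unit ball in $\R^k$. A \emph{family} is a collection
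$V=\{v_\alpha\}_{\alpha\in B}$ of vector fields which is $C^3$ on
$B\times S^2$. The space $\mcV_k$ of families carries the topology of uniform
convergence with three derivatives; its open sets are also open in the Whitney
topology. We write $\R_+=(0,\infty)$.

\begin{definition}
A homeomorphism of $S^2$ \emph{links} $v$ to $\tilde v$ if it takes the
oriented orbits of $v$ to those of $\tilde v$. Families $V$ and $\tilde V$ are
\emph{weakly equivalent} if there is a homeomorphism $h$ of their bases such
that every $v_\alpha$ is linked to $\tilde v_{h(\alpha)}$ by some $H_\alpha$.
\end{definition}

\emph{Moderate} equivalence \cite{IKS} requires in addition that $H_\alpha(x)$
be continuous in $(\alpha,x)$ at the closure of the set of singular points,
limit cycles and separatrices. Thus an invariant of weak equivalence is an
invariant of moderate equivalence. A family is \emph{structurally unstable} if
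arbitrarily close to it there are families not equivalent to it.

A \emph{node} is a hyperbolic sink or source, foci included. The
\emph{characteristic number} of a saddle with eigenvalues $-p<0<q$ is $p/q$.
For $0<x<1$ put
\[
\ell(x)=\log(-\log x).
\]
This function is decreasing, and $\ell(x)\to\infty$ as $x\to0$.

We take two classical facts for granted; see \cite{ALGM,S}.
\begin{itemize}
\item \emph{The stable manifold theorem with parameters.} A hyperbolic saddle
and compact arcs of its invariant curves depend $C^2$-continuously on the
field. In a family, the intersection of such an arc with a transversal is a
$C^1$ function of the parameters, and this function depends $C^1$-continuously
on the family.
\item \emph{The Andronov--Pontryagin theorem.} Let a field on a closed disc be
transversal to the boundary, have only hyperbolic singular points and cycles,
and have no saddle connections. Then it is linked to every $C^1$-close field by
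a homeomorphism close to the identity.
\end{itemize}

\subsection{Main results}

The following are Theorems 1--3 of \cite{IKS}. In each of them, the equivalence
may be either weak or moderate.

\begin{theorem}\label{thm:num}
Some non-empty open subset of $\mcV_3$ consists of structurally unstable
families. On this subset the equivalence has a numerical invariant, which takes
all positive values.
\end{theorem}

\begin{theorem}\label{thm:six}
On some non-empty open subset of $\mcV_6$ the equivalence has a germ
$f\colon(\R_+,a)\to(\R_+,b)$ as an invariant. All smooth germs, with all
$a,b>0$, occur.
\end{theorem}

\begin{theorem}\label{thm:fun}
Let $d,d'\ge1$ and $k=3d+2d'+1$. On some non-empty open subset of $\mcV_k$ the
equivalence has a germ $f\colon(\R_+^d,a)\to(\R_+^{d'},b)$ as an invariant. All
smooth germs, with all $a\in\R_+^d$, $b\in\R_+^{d'}$, occur.
\end{theorem}

The proofs in \cite{IKS} are written for moderate equivalence. The weak
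versions are stated there without proof; see also the comments in \cite{IMS}.
No result of \cite{IKS,GKS,GK,IMS} is used below.

\section{Numerical invariants}\label{sec:num}

Here we prove Theorem~\ref{thm:num}, leaving one elementary lemma to
Section~\ref{sec:asym}. We work with $n+1$ loops from the start. For
Theorem~\ref{thm:num} the reader may take $n=D=j=1$ throughout.

\subsection{A special class of degenerate vector fields}

Fix $n\ge1$, $\lambda_0>1$ and $\lambda_1,\dots,\lambda_n\in(0,1)$. We build a
smooth field, called a \emph{model}, in four steps; see Figure~\ref{fig:row}.

\medskip\noindent
\textbf{Step 1.} \emph{A row of loops.}
On a square centred at the origin, take a smooth function that equals $y$ near
the boundary and has exactly two critical points, both nondegenerate: an
extremum, and a saddle on the level $0$. Its Hamiltonian field equals
$\partial_x$ near the boundary. The saddle has a loop around the extremum. Its
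other two separatrices, called \emph{free}, cross the vertical sides at $y=0$.

Put $n+1$ translates of the square side by side. Insert this rectangle as a
flow box into the north--south flow on $S^2$, with the vertical sides of the
squares on parallels. These parallels are transversal to the field. They cut
the sphere into two polar caps and \emph{bands} numbered $0,\dots,n$, which
orbits visit in increasing order. Band $i$ contains a saddle $L_i$ with a loop
$l_i$. The free separatrices form \emph{bridges} from $L_{i-1}$ to $L_i$, and
all the loops lie on one side of the line of bridges. For a given $n$, this
step is the same for all models.

\medskip\noindent
\textbf{Step 2.} \emph{Characteristic numbers.}
In Morse coordinates near $L_i$ the field is a positive multiple of
$\xi\partial_\xi-\eta\partial_\eta$. Multiply its second component by a
positive function equal to $\lambda_i$ at $L_i$ and to $1$ outside a small
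neighborhood. The separatrices do not move, and the characteristic number
becomes $\lambda_i$.

\medskip\noindent
\textbf{Step 3.} \emph{Dials.}
For $i\ge1$ the loop $l_i$ repels from the inside, since $\lambda_i<1$ (see
Lemma~\ref{lem:corr}). So just inside $l_i$ there is a closed transversal
$Z_i$, crossed inwards by every orbit that starts between $l_i$ and $Z_i$.
Identify the disc inside $Z_i$ with $\{|z|\le2\}$, preserving orientation, and
replace the field there by $\dot z=z(1-|z|^2)+\mathrm{i}z\operatorname{Im}z^3$.
In polar coordinates,
\begin{equation}\label{eq:dial}
\dot r=r(1-r^2),\qquad \dot\psi=r^3\sin3\psi .
\end{equation}
Both fields point inwards, so the identification can be chosen to make them
agree near $Z_i$. For $i=0$ do the same with time reversed.

We call this disc \emph{dial $i$}. It has a node at the \emph{centre}, and
three saddles alternating with three nodes on the unit circle. The rays
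$\psi=0,\pm2\pi/3$ are invariant curves of the saddles. They join the saddles
to the centre, and cut $Z_i$ into three equal arcs, one in the basin of each of
the three nodes.

\medskip\noindent
\textbf{Step 4.} \emph{Nests.}
Number the two poles and the nodes on the unit circles by $1,\dots,3n+5$, in
the same way for all models. Around node number $m$ take a small disc with
transversal boundary. Change the field inside it to one with a single node
surrounded by exactly $m$ cycles, all hyperbolic. We call this a \emph{nest}.
The centres get no nests.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,arr/.style={postaction={decorate},
  decoration={markings,mark=at position .5 with {\arrow{>}}}}]
\foreach \m/\p in {0/0,1/3.4,2/6.8}{
  \begin{scope}[shift={(\p,0)}]
    \draw[arr] (0,0) .. controls (-2.6,2.6) and (2.6,2.6) .. (0,0);
    \draw[dashed] (0,1.25) circle (.45);
    \node at (0,1.25) {$Z_{\m}$};
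    \node at (-1.05,1) {$u_{\m}$};
    \node at (1.05,1) {$s_{\m}$};
    \fill (0,0) circle (1.5pt) node[below=4pt] {$L_{\m}$};
  \end{scope}}
\draw[arr] (-1.7,-.6) .. controls (-.9,-.6) and (-.4,-.4) .. (0,0);
\draw[arr] (0,0) .. controls (.8,-.8) and (2.6,-.8) .. (3.4,0);
\draw[arr] (3.4,0) .. controls (4.2,-.8) and (6,-.8) .. (6.8,0);
\draw[arr] (6.8,0) .. controls (7.2,-.4) and (7.7,-.6) .. (8.5,-.6);
\end{tikzpicture}
\caption{A model with $n=2$. Dial $0$ repels and the other dials attract.}
\label{fig:row}
\end{figure}

\subsection{Perturbations of a model}

Fix a sufficiently small neighborhood $\mcU\subset\Vect(S^2)$ of each model,
and call its fields \emph{admissible}. The bands and dials stay fixed. The
singular points, nests and separatrices persist and keep their names, and the
characteristic numbers $\lambda_i(v)$ stay on the same side of $1$. By the
Andronov--Pontryagin theorem the dials and caps keep their phase portraits. We
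require the three division points on each $Z_i$ to move by less than $1/20$ of
a full turn.

\subsubsection{Splitting parameters}

Let $u_i$ and $s_i$ be the unstable and stable separatrices of $L_i$ that come
from $l_i$. Fix a short cross-section $\Gamma_i$ to $l_i$, with a coordinate
$x$ increasing into the loop. Let $U_i$ and $S_i$ be the first points of $u_i$
and $s_i$ on $\Gamma_i$, counting from $L_i$. Put
\[
\eps_0=x(S_0)-x(U_0),\qquad \eps_i=x(U_i)-x(S_i)\quad(i\ge1).
\]
Let $\sigma_i$ be the signed distance between the outgoing free separatrix of
$L_{i-1}$ and the incoming free separatrix of $L_i$, measured on the parallel
between their bands.

We call $s_0,u_1,\dots,u_n$ the \emph{winding separatrices}; $s_0$ is always
followed in backward time. If $\eps_i<0$, the winding separatrix passes $L_i$
on the outer side and leaves the band along a free separatrix. If $\eps_i>0$,
it enters dial $i$, by Lemma~\ref{lem:asym} below. Free separatrices always
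leave the band. In particular, $L_i$ has a loop if and only if $\eps_i=0$.

For $1\le j\le n$ we use two classes of admissible fields:
\begin{align*}
\bfT_j&=\{\sigma_1=\dots=\sigma_j=0,\ \ \eps_0=\dots=\eps_j=0\},\\
\bfE_j&=\{\sigma_1=\dots=\sigma_j=0,\ \ \eps_i=0\text{ for }0<i<j,\ \
          \eps_0>0,\ \ \eps_j>0\}.
\end{align*}

\subsubsection{Winding numbers}

Extend the angle $\psi/2\pi\colon Z_i\to\R/\Z$ continuously to the part of band
$i$ outside the dial. This is possible because the exterior of the dial, with a
pole removed, retracts onto $Z_i$. The extension has degree $\pm1$ on $l_i$.
Fix a real branch of it on $\Gamma_i$. For $\eps_i(v)>0$, continue this branch
along the winding separatrix until it meets $Z_i$. The value obtained is the
\emph{winding number} $\theta_i(v)\in\R$. It is continuous in $v$, since $Z_i$
is a transversal.

\begin{lemma}[Asymptotics]\label{lem:asym}
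\leavevmode
\begin{enumerate}
\item[(a)] If $v$ is admissible and $\eps_i(v)>0$, then the winding separatrix
of $L_i$ enters dial $i$. As such $v$ tend to a field $v^*\in\mcU$ with
$\eps_i(v^*)=0$,
\[
\frac{\ell(\eps_i(v))}{|\theta_i(v)|}\longrightarrow|\log\lambda_i(v^*)|.
\]
\item[(b)] For each $v^*\in\bfT_j$ there is $C$ such that, for $v\in\bfE_j$
close to $v^*$, the separatrix $u_0$ enters dial $j$ if
$\ell(\eps_0)-\ell(\eps_j)>C$, and does not enter it if
$\ell(\eps_0)-\ell(\eps_j)<-C$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:asym}. The rest of the argument is
topological.

\subsection{Two equivalent families}

Below, $v$ and $\tilde v$ are admissible fields with the same $n$, whose models
may differ. A homeomorphism \emph{respects} an object of $v$ if it takes it to
the object of $\tilde v$ with the same name.

\subsubsection{What a linking homeomorphism respects}

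\begin{lemma}\label{lem:resp}
Let $H$ link $v$ to $\tilde v$.
\begin{enumerate}
\item[(a)] $H$ respects the nests and the singular points of the dials, and
preserves orientation.
\item[(b)] If $\eps_i(v)=0$, then $\eps_i(\tilde v)=0$. If $v\in\bfT_j$, then
$\tilde v\in\bfT_j$.
\item[(c)] If $v\in\bfE_j$, then $\tilde v\in\bfE_j$, and $H$ respects all
separatrices of $L_0$ and $L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each node, count the cycles that separate it from all other singular
points. Every centre and every nest is joined to a saddle by a separatrix. So
the count is $0$ for a centre and $m$ for node number $m$. Hence $H$ respects
the nests and takes centres to centres. The saddles of the dials are those
joined to a centre. Each is determined by the two nests approached by its
separatrices along the unit circle. Thus $H$ respects these saddles, and also
the three separatrices that join them to a centre. It preserves the cyclic
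order of these three arcs, and hence the orientation.

(b) By (a), $H$ takes each $L_i$ to some $\tilde L_m$. A loop of $L_i$
separates dial $i$, and no other dial, from the poles. So its image is a loop
of $\tilde L_i$. If $v\in\bfT_j$, then $\tilde L_0,\dots,\tilde L_j$ have loops
and each is connected to the next. Only free separatrices are left for these
connections, so $\tilde v\in\bfT_j$.

(c) Each of the distinct saddles $H(L_0),\dots,H(L_j)$ is connected to the
next, so their band numbers strictly increase. An unstable separatrix of the
last one enters dial $j$, so its band number is at most $j$. Hence
$H(L_i)=\tilde L_i$ for $i\le j$. Since free separatrices leave their bands,
$H(u_j)=\tilde u_j$ and $\eps_j(\tilde v)>0$. Likewise $H(s_0)=\tilde s_0$ and
$\eps_0(\tilde v)>0$. As $H$ preserves orientation, it respects the other
separatrices of $L_0$ and $L_j$ too. The intermediate saddles have loops by
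(b). Thus all $j$ connections consist of free separatrices, and
$\tilde v\in\bfE_j$.
\end{proof}

\subsubsection{Invariance of the winding numbers}

The next lemma replaces the counting of sparkling connections.

\begin{lemma}\label{lem:wind}
Let $v_t\in\bfE_j$ and $\tilde v_t$, $t\ge t_0$, be continuous paths, each in
the neighborhood of one model. Suppose that $v_t$ is linked to $\tilde v_t$ for
every $t$. Then $\theta_i(v_t)-\theta_i(\tilde v_t)$ is bounded for $i=0$ and
$i=j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:resp}, the winding separatrices of $L_i$ and $\tilde L_i$
tend to nests, or to saddles, with the same name. So they cross $Z_i$ in closed
arcs with the same name. Hence the difference lies within
$\frac13+\frac2{20}<\frac12$ of an integer. A continuous function on an
interval that omits the values $\frac12+\Z$ is bounded.
\end{proof}

\subsubsection{Invariant functions}

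Fix $1\le D\le n$ and put $k=D+n+1$.

\begin{definition}
A family $V\in\mcV_k$ is \emph{regular} if it lies in the neighborhood $\mcU$
of a model, and the map
$\alpha\mapsto(\sigma_1,\dots,\sigma_D,\eps_0,\dots,\eps_n)(v_\alpha)$
is a $C^1$ diffeomorphism of $B$ onto a neighborhood of $0$ in $\R^k$.
\end{definition}

We use this map as a chart on the base. The set
$J=\{\alpha\mid v_\alpha\in\bfT_D\}$ is then an open piece of a coordinate
plane of dimension $n-D$. Put
\[
\varphi_j(v)=\frac{-\log\lambda_j(v)}{\log\lambda_0(v)}>0,\qquad j=1,\dots,D.
\]

\begin{theorem}\label{thm:inv}
Let $V$ and $\tilde V$ be weakly equivalent regular families, with the
homeomorphism $h$ of the bases. Then $h(J)=\tilde J$, $h(0)=0$, and
\[
\varphi_j(v_\alpha)=\varphi_j(\tilde v_{h(\alpha)})
\qquad\text{for }\alpha\in J,\quad j=1,\dots,D.
\]
\end{theorem}

\begin{proof}
The first two claims follow from Lemma~\ref{lem:resp}(b), applied in both
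directions. Fix $\alpha\in J$ and $j$. For large $t$, define $\alpha(t)$ by
\begin{equation}\label{eq:path}
\ell(\eps_0)=t+\sqrt t,\qquad \ell(\eps_j)=t,
\end{equation}
keeping the other coordinates of $\alpha$. Put $v_t=v_{\alpha(t)}$ and
$\tilde v_t=\tilde v_{h(\alpha(t))}$. Then $v_t\in\bfE_j$, and so
$\tilde v_t\in\bfE_j$. As $t\to\infty$, these fields tend to $v_\alpha$ and
$\tilde v_{h(\alpha)}$, both of class $\bfT_j$.

By Lemma~\ref{lem:asym}(b), the separatrix $u_0$ of $v_t$ enters dial $j$ for
large $t$. By Lemma~\ref{lem:resp}, the same holds for $\tilde v_t$. So
Lemma~\ref{lem:asym}(b), now applied to $\tilde v_t$, gives
\begin{equation}\label{eq:ineq}
\ell(\eps_0(\tilde v_t))\ge\ell(\eps_j(\tilde v_t))-C.
\end{equation}
Both sides tend to infinity, and so do the absolute values of the four winding
numbers. Therefore
\[
\varphi_j(v_\alpha)
=\lim_{t\to\infty}\left|\frac{\theta_0(v_t)}{\theta_j(v_t)}\right|
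=\lim_{t\to\infty}\left|\frac{\theta_0(\tilde v_t)}{\theta_j(\tilde v_t)}\right|
\ge\varphi_j(\tilde v_{h(\alpha)}).
\]
The first step is Lemma~\ref{lem:asym}(a) with \eqref{eq:path}, the second is
Lemma~\ref{lem:wind}, and the third is Lemma~\ref{lem:asym}(a) with
\eqref{eq:ineq}. Exchanging $V$ and $\tilde V$ gives the opposite inequality.
\end{proof}

Taking $\tilde V=V$ and $h=\mathrm{id}$, we see that $J$, its origin and the
functions $\varphi_j|_J$ do not depend on the model used to describe $V$.

\subsection{An open set of structurally unstable families}\label{sub:open}

For each model take the interior of the set of families regular for it. Let
$\bfC_{D,n}\subset\mcV_k$ be the union of these open sets.

Every model $v$ has an unfolding in $\bfC_{D,n}$. Indeed, choose a small flow
box on each loop and on each of the first $D$ bridges, away from the saddles,
dials and cross-sections. In box number $m$, where $v=\partial_x$, take a smooth
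\emph{bump field} $X_m=\chi_m\partial_y$, with $\chi_m\ge0$ compactly supported
and not identically zero on the connection. In the family
\begin{equation}\label{eq:unfold}
v+\alpha_1X_1+\dots+\alpha_kX_k
\end{equation}
the $m$-th splitting parameter depends on $\alpha_m$ only, and has a non-zero
derivative at $0$. Restrict the family to a small ball and rescale that ball to
$B$. By the inverse function theorem, this family and all families close to it
are regular.

\begin{proof}[Proof of Theorem~\ref{thm:num}]
Take $\bfC_{1,1}\subset\mcV_3$. A family $V$ from this set contains exactly one
field $v^*\in\bfT_1$. By Theorem~\ref{thm:inv}, the number
$\nu(V)=\varphi_1(v^*)$ is an invariant. It takes all positive values, since
$\lambda_0>1>\lambda_1>0$ are arbitrary.

To prove instability, perturb $v^*$ slightly near $L_0$ so as to change
$\lambda_0$. By the implicit function theorem, a small combination of bump
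fields placed on the three connections of $v^*$ restores these connections. It
does not affect the eigenvalues. We obtain $v'\in\bfT_1$, arbitrarily close to
$v^*$, with $\varphi_1(v')\ne\varphi_1(v^*)$. The family $\{v_\alpha+v'-v^*\}$
is close to $V$ and has a different value of $\nu$.
\end{proof}

\section{Functional invariants}

Theorem~\ref{thm:six} is the case $d=d'=1$ of Theorem~\ref{thm:fun}, which we
now prove. Put $D=d+d'$ and $n=D+d$. Then $k=D+n+1=3d+2d'+1$. The last $d$
loops serve only to mark the origin of $J$.

\subsection{The invariant}

For $V\in\bfC_{D,n}$, the parameters $\beta=(\eps_{D+1},\dots,\eps_n)\in\R^d$
form a chart on $J$. Write $(\varphi_1,\dots,\varphi_D)|_J$ in this chart as
$(\Phi(\beta),\Psi(\beta))\in\R_+^d\times\R_+^{d'}$. The families with
$d\Phi(0)$ invertible form an open set. For them put
\[
f_V=\Psi\circ\Phi^{-1}\colon(\R_+^d,\Phi(0))\to(\R_+^{d'},\Psi(0)).
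\]
If $V$ and $\tilde V$ are weakly equivalent, Theorem~\ref{thm:inv} gives
$h(0)=0$, and $\Phi=\tilde\Phi\circ h$, $\Psi=\tilde\Psi\circ h$ on $J$. Hence
$f_V=f_{\tilde V}$.

\subsection{Realization}

Given a smooth germ $f\colon(\R_+^d,a)\to(\R_+^{d'},b)$, put
$g(\beta)=(a+\beta,f(a+\beta))\in\R_+^D$. Take a model with $\lambda_0=e$ and
$\lambda_j=e^{-g_j(0)}$ for $1\le j\le D$, and its unfolding
\eqref{eq:unfold}. Repeat Step~2 in very small neighborhoods of
$L_1,\dots,L_D$, with the factors
\[
\exp\bigl(\chi\cdot(g_j(0)-g_j(\beta))\bigr),
\]
where $\chi$ is a cut-off function equal to $1$ at the saddles. The splitting
parameters do not change, and now $\varphi_j=g_j(\beta)$. Restrict to a small
ball as in Section~\ref{sub:open}. The resulting family belongs to $\bfC_{D,n}$
and has $\Phi(\beta)=a+\beta$ and $f_V=f$. Theorem~\ref{thm:fun} is thus
reduced to Lemma~\ref{lem:asym}.

\section{Asymptotics of winding separatrices}\label{sec:asym}

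\subsection{Correspondence maps of hyperbolic saddles}

The following estimate is classical.

\begin{lemma}\label{lem:corr}
Let $v^*$ have a hyperbolic saddle with characteristic number $\lambda$. Fix
cross-sections to an incoming and an outgoing separatrix. For $v$ near $v^*$,
let $\Delta_v$ be the map between them along the orbits of the hyperbolic
sector, points being measured by their distance from the separatrices of $v$.
Then $\log\Delta_v(x)/\log x\to\lambda$ as $(x,v)\to(0+,v^*)$. Equivalently,
\[
\ell(\Delta_v(x))=\ell(x)+\log\lambda+o(1).
\]
\end{lemma}

\begin{proof}
Straighten the separatrices by a $C^2$ chart that depends continuously on $v$.
Then $\dot\xi=q\xi$ and $\dot\eta=-p\eta$, where $p,q>0$ are continuous in
$(\xi,\eta,v)$, and $p/q=\lambda$ at $(0,0,v^*)$. Given $\delta>0$, choose
$\rho$ so that $|p/q-\lambda|<\delta$ on $[0,\rho]^2$ for $v$ near $v^*$. Along
the orbits, $d\log\eta=-(p/q)\,d\log\xi$. So the orbit from $(x,\rho)$ to
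$(\rho,y)$ satisfies
\[
\left|\frac{\log(y/\rho)}{\log(x/\rho)}-\lambda\right|<\delta .
\]
Passing from the sides of the square to the given cross-sections changes
$\log x$ and $\log y$ by amounts bounded uniformly in $v$.
\end{proof}

\subsection{One broken loop: proof of Lemma~\ref{lem:asym}(a)}

Reversing time if $i=0$, we may assume $\lambda_i<1$. Drop the index $i$, and
shift the coordinate on $\Gamma$ so that $x(S)=0$. The return map on the inner
side is
\[
P_v(x)=\eps+\Delta_v(x).
\]
Choose $r_1<1$ so that, for the model, the segment $(0,r_1]$ lies between $l$
and $Z$. By Lemma~\ref{lem:corr}, for $r_0$ and $\mcU$ small,
\[
2x\le\Delta_v(x)\le r_1/2\qquad\text{for }0<x\le r_0,\quad v\in\mcU,
\]
and the orbit arcs from these $x$ to $P_v(x)$ run close to $l$. Shrink $\mcU$
so that $|\eps|<r_0$ and the orbits starting on $[r_0,r_1]$ reach $Z$, as they
do for the model. For $\eps\ge0$ we have $2x\le P_v(x)\le r_1$ on $(0,r_0]$.
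Hence
\begin{equation}\label{eq:trap}
\text{if $\eps\ge0$, every orbit starting on $(0,r_1]$ reaches $Z$.}
\end{equation}
This proves the first claim.

For $\eps>0$ the winding separatrix meets $\Gamma$ at $x_0=\eps$,
$x_{m+1}=P_v(x_m)$. While $x_m\le r_0$ we have $\eps\le x_m\le\Delta_v(x_m)$,
and so
\[
\Delta_v(x_m)\le x_{m+1}\le2\Delta_v(x_m).
\]
Put $\mu=|\log\lambda(v^*)|$ and take $\delta\in(0,\mu)$. By
Lemma~\ref{lem:corr}, there is $r\le r_0$ such that, for $v$ near $v^*$,
\[
|\ell(x_m)-\ell(x_{m+1})-\mu|<\delta\qquad\text{whenever }x_m<r.
\]
Let $N$ be the first index with $x_N\ge r$. Then $x_N\in[r,r_1]$, and summation
gives
\[
|\ell(\eps)-N\mu|\le N\delta+O(1)\qquad\text{as }v\to v^*.
\]
In particular, $N\to\infty$.

Each of the $N$ arcs from $x_m$ to $x_{m+1}$, closed up along $\Gamma$, is a
curve close to $l$. So it shifts the branch of the angle by the degree of $l$,
which is $\pm1$. By \eqref{eq:trap} for $v^*$ and compactness, the orbits of
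fields near $v^*$ go from $[r,r_1]$ to $Z$ in bounded time. Hence
$|\theta(v)|=N+O(1)$. As $\delta$ is arbitrary,
$\ell(\eps)/|\theta(v)|\to\mu$. \qed

\subsection{Two broken loops: proof of Lemma~\ref{lem:asym}(b)}

Let $v\in\bfE_j$ be close to $v^*$. The separatrix $u_0$ meets $\Gamma_0$ on
the outer side of $S_0$, at distance $\eps_0$. It passes $L_0$ and follows the
bridges on the side of the loops. On the way it goes around each of the loops
$l_1,\dots,l_{j-1}$ from the outside, passing its saddle twice. Finally it
passes $L_j$ and meets $\Gamma_j$ on the outer side of $U_j$, at some distance
$y$. All the connections along this route are unbroken. So $y$ is the image of
$\eps_0$ under a composition of $2j$ correspondence maps, and
Lemma~\ref{lem:corr} gives
\[
\ell(y)=\ell(\eps_0)+O(1).
\]
The point $S_j$ also lies on the outer side of $U_j$, at distance $\eps_j$. If
$y<\eps_j$, then $u_0$ enters dial $j$ by \eqref{eq:trap}. If $y>\eps_j$, it
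passes $L_j$ once more and leaves the band along the free separatrix. Since
$\ell$ is decreasing, the claim follows. \qed

\medskip
This completes the proofs of Theorems~\ref{thm:num}--\ref{thm:inv}.

\section{Scope of the method}

Our open sets differ from those of \cite{IKS}, and we do not rederive the
invariant of the ``tears of the heart''. The argument also gives less
information about the bifurcation diagram: it does not show that a connection
with a given number of turns occurs on a single hypersurface. Questions of that
kind, such as the classification in \cite{IMS}, still call for derivative
estimates. Finally, we have kept the numbers of parameters of \cite{IKS}. For
an equivalence that tracks marked separatrices, functional invariants occur
already with five parameters \cite{GK}.

\begin{thebibliography}{9}

\bibitem{ALGM}
A.~A. Andronov, E.~A. Leontovich, I.~I. Gordon, A.~G. Maier,
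\emph{Theory of Bifurcations of Dynamic Systems on a Plane},
Wiley, New York, 1973.

\bibitem{AAIS}
V.~I. Arnold, V.~S. Afrajmovich, Yu.~S. Ilyashenko, L.~P. Shilnikov,
\emph{Bifurcation theory}, in: Dynamical Systems V,
Encyclopaedia Math. Sci. 5, Springer, 1994.

\bibitem{GK}
N.~Goncharuk, Yu.~Kudryashov,
\emph{Families of vector fields with many numerical invariants},
Discrete Contin. Dyn. Syst. 42:1 (2022); arXiv:2003.01269.

\bibitem{GKS}
N.~Goncharuk, Yu.~Kudryashov, N.~Solodovnikov,
\emph{New structurally unstable families of planar vector fields},
arXiv:1908.02693.

\bibitem{IKS}
Yu.~Ilyashenko, Yu.~Kudryashov, I.~Schurov,
\emph{Global bifurcations in the two-sphere: a new perspective},
Invent. Math. 213 (2018), 461--506; arXiv:1506.06797.

\bibitem{IMS}
Yu.~Ilyashenko, S.~Minkov, I.~Shilin,
\emph{Diophantine ``Tears of the Heart''}, arXiv:2603.05753.

\bibitem{MP}
I.~P. Malta, J.~Palis,
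\emph{Families of vector fields with finite modulus of stability},
in: Lecture Notes in Math. 898, Springer, 1981, 212--229.

\bibitem{S}
J.~Sotomayor,
\emph{Generic one-parameter families of vector fields on two-dimensional
manifolds}, Publ. Math. IH\'ES 43 (1974), 5--46.

\end{thebibliography}
\end{document}
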